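\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\mz}{\mathbb{Z}} \newcommand{\mq}{\mathbb{Q}}
\newcommand{\ma}{\mathbb{A}} \newcommand{\mr}{\mathbb{R}}
\newcommand{\mac}{\mathbb{C}} \newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\wt}[1]{\widetilde{\mathrm{SL}_2(#1)}}
\newcommand{\maa}{\mathfrak{a}} \newcommand{\mo}{\mathfrak{o}}
\newcommand{\map}{\mathfrak{p}} \newcommand{\mh}{\mathfrak{h}}
\newcommand{\md}{\mathfrak{d}} \newcommand{\mc}{\mathfrak{c}}
\newcommand{\mn}{\mathfrak{n}} \newcommand{\mv}{\mathbf{v}}
\newcommand{\mi}{\mathbf{i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Theta functions for the Hilbert modular group]
{On the classification of theta functions of half-integral weight
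for $\mathrm{SL}_2(\mathfrak{o})$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noguchi classified the unary theta functions over a totally real field that are
modular, with some multiplier system, for the full Hilbert modular group.
We give a short proof of his classification.
Locally, the coefficients of such a series form a function on a finite ring.
Translations confine its support to $\{\pm1\}$, and the Fourier transform then forces
the ring to be $0$, $\mz/3\mz$ or $\mz/4\mz$.
The proof needs neither the congruence subgroup property nor any irreducibility
or decomposition theorem for Weil representations.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}
Write $e(z)=\exp(2\pi\sqrt{-1}\,z)$, and let $\mh$ be the upper half plane.
The identities of Euler and Jacobi,
\[
\eta(z)=\frac12\sum_{m\in\mz}\chi_3(m)\chi_4(m)\,e(m^2z/24),\qquad
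\eta^3(z)=\frac12\sum_{m\in\mz}m\,\chi_4(m)\,e(m^2z/8),
\]
exhibit two unary theta series on $\mh$ that are modular for all of $\SL(\mz)$.
In them $\chi_3$ and $\chi_4$ are the odd functions on $\mz/3\mz$ and $\mz/4\mz$
with value $1$ at $1$.

Analogues of $\eta$ over totally real fields were constructed by Feng \cite{Fe},
and multiplier systems for Hilbert modular groups were studied by Gundlach \cite{Gu}.
Noguchi \cite[Theorems 1--3]{No} found all such theta functions with weights in
$\{1/2,3/2\}$.
The underlying problem is to find the invariant lines in a Weil representation of rank one.
It had been solved earlier in the setting of Jacobi forms of singular weight,
by Skoruppa \cite{Sk} over $\mq$ (see also the introduction of \cite{BS})
and by Boylan \cite{Bo} over totally real fields.
Our purpose is a simpler proof of Noguchi's three theorems, which we now state.

Let $F$ be totally real of degree $n$, with integers $\mo$, different $\md$,
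real embeddings $\iota_1,\dots,\iota_n$ and adeles $\ma=\ma_f\times F_\infty$.
Its totally positive elements form the group $F_+^\times$.
At a finite place $v$ we have the valuation ring $\mo_v$, its maximal ideal $\map_v$,
and $q_v=|\mo_v/\map_v|$.
Fix a weight $w=(w_1,\dots,w_n)\in\{1/2,3/2\}^n$, and set
\[
S_2=\{v\mid F_v=\mq_2\},\qquad T_3=\{v\mid q_v=3\},\qquad S_\infty=\{i\mid w_i=3/2\}.
\]

A tilde denotes the inverse image in the metaplectic double cover,
and $K_f=\prod_{v<\infty}\SL(\mo_v)$.
The cover splits canonically over $\SL(F)$.
For each $\gamma\in\SL(F)$ we fix a factorization $\gamma_f\gamma_\infty$ of its lift,
with $\gamma_f\in\wt{\ma_f}$ and $\gamma_\infty\in\wt{F_\infty}$.
Let $\tilde j$ be the automorphy factor on $\wt{\mr}\times\mh$ whose square is $cz+d$,
and put
\[
J_w(g,z)=\prod_{i=1}^n\tilde j(g_i,z_i)^{2w_i}\qquad(g\in\wt{F_\infty},\ z\in\mh^n).
\]
A nonzero holomorphic function $h$ on $\mh^n$ is a \emph{modular form of weight $w$ for
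$\SL(\mo)$ with multiplier system} $\mv:\SL(\mo)\to\mac^\times$ if
\begin{equation}\label{mod}
h(\gamma z)=\mv(\gamma)J_w(\gamma_\infty,z)h(z)\qquad(\gamma\in\SL(\mo))
\end{equation}
and, for $F=\mq$, it is holomorphic at $\infty$.
The cocycle relation for $\mv$ follows from (\ref{mod}), and we assume nothing else about $\mv$.

Let $\psi$ be the character of $\ma/F$ that equals $e(x)$ at every real place.
For $\beta\in F^\times$, let $\omega_\beta$ be the Weil representation of $\wt{\ma}$
on the Schwartz space $S(\ma)$ attached to $x\mapsto\psi(\beta x)$, and put
\[
\Theta_\phi(g)=\sum_{\xi\in F}\omega_\beta(g)\phi(\xi)\qquad(\phi\in S(\ma)).
\]
Write $\mi=(\sqrt{-1},\dots,\sqrt{-1})$.
A \emph{theta function of weight $w$} is a nonzero function $h$ on $\mh^n$ such that,
for some $\beta$ and $\phi$,
\begin{equation}\label{desc}
\Theta_\phi(g)=J_w(g,\mi)^{-1}h(g\mi)\qquad(g\in\wt{F_\infty}).
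\end{equation}
We say that $\phi$ has weight $w$ if $\omega_\beta(k)\phi=J_w(k,\mi)^{-1}\phi$
for all $k\in\widetilde{\mathrm{SO}(2)^n}$.
For a continuous genuine character $\lambda=\prod_{v<\infty}\lambda_v$ of $\tilde K_f$,
let $(\omega_\beta,S(\ma))^{\lambda,w}$ be the space of $\phi$ of weight $w$
on which $\tilde K_f$ acts by $\lambda^{-1}$.
We write $b\mapsto u(b)$ for the unique homomorphism $F_v\to\wt{F_v}$ lifting
$b\mapsto\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.
For odd $q_v$, the standard splitting over $\SL(\mo_v)$ defines a genuine character
$\epsilon_v$ of $\wt{\mo_v}$, which is trivial on $u(\mo_v)$.

Following \cite{No}, consider triples $(\beta,S_3,\maa)$, where $\beta\in F_+^\times$,
$S_3\subset T_3$ and $\maa$ is a fractional ideal.
Such a triple belongs to the set $\mathbf G$ if
\begin{equation}\label{class}
8\beta\,\md\prod_{v\in S_3}\map_v=\maa^2
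\end{equation}
and
\begin{equation}
|S_2|+|S_3|+|S_\infty|\equiv0\pmod 2.\tag{A}
\end{equation}
When (\ref{class}) holds, $\beta$ determines $S_3$ and $\maa$.
We then choose generators $t_v$ of $\maa^{-1}\mo_v$ and define $f_\beta\in S(\ma_f)$ by
$f_\beta(x)=\prod_{v<\infty}f_v(x_v/t_v)$, where
\[
f_v=\begin{cases}\ch(1+2\map_v)-\ch(-1+2\map_v)&\text{if }v\in S_2\cup S_3,\\
\ch\mo_v&\text{otherwise,}\end{cases}
\]
and $\ch$ denotes a characteristic function.
Another choice of the $t_v$ changes at most the sign of $f_\beta$.
\vspace{5pt}

\noindent{\bf Theorem 1.}
Given $\beta\in F_+^\times$ and $\lambda$, put $S_3=\{v\in T_3\mid\lambda_v\ne\epsilon_v\}$.
Some $\phi\in(\omega_\beta,S(\ma))^{\lambda,w}$ has $\Theta_\phi\ne0$ if and only if
$2$ splits completely in $F$, some $\maa$ satisfies $(\beta,S_3,\maa)\in\mathbf G$, and
\begin{equation}
\lambda_v(u(b))=\psi_v(-\beta t_v^2b)\qquad(v\in S_2\cup S_3,\ b\in\mo_v).\tag{B}
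\end{equation}
The space is then spanned by a single product $\prod_v\phi_v$.
\vspace{5pt}

In \cite{No} the splitting of $2$ is a hypothesis, and (B) is built into the choice
$\lambda_v=\mu_\beta$ made in Section 4 before the theorem.
We display (B) because our $\lambda$ is arbitrary.

Let $\mathrm{Cl}^+$ be the narrow class group, and let brackets denote classes in
$\mathrm{Cl}^+/\mathrm{Cl}^{+2}$.
The classes $\prod_{v\in T_3}[\map_v]^{e_v}$ with $\sum e_v$ even form a subgroup $\bar H$.
\vspace{5pt}

\noindent{\bf Theorem 2.}
For even $|S_2|+|S_\infty|$, the set $\mathbf G$ is nonempty exactly when $[\md]\in\bar H$.
For odd $|S_2|+|S_\infty|$, it is nonempty exactly when $T_3\neq\emptyset$ and
$[\md\map_{v_0}]\in\bar H$ for one, or equivalently every, $v_0\in T_3$.
\vspace{5pt}

For $\beta\in F_+^\times$ and $f\in S(\ma_f)$, put
\[
\theta_{\beta,f}(z)=\sum_{\xi\in F}f(\xi)\prod_{i\in S_\infty}\iota_i(\xi)
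\prod_{i=1}^ne(z_i\,\iota_i(\beta\xi^2))\qquad(z\in\mh^n).
\]

\noindent{\bf Theorem 3.}
If $2$ splits completely in $F$, the theta functions of weight $w$ that are modular forms
for $\SL(\mo)$ with a multiplier system are exactly the functions
$c\,\theta_{\beta,f_\beta}$ with $c\in\mac^\times$ and $(\beta,S_3,\maa)\in\mathbf G$.
In particular these series are nonzero.
It suffices to take $\maa$ prime to $S_2\cup S_3$, with $t_v=1$ at those places.
If $2$ does not split completely, there is no such theta function.
\vspace{5pt}

The proof in \cite{No} first determines all genuine characters of $\wt{\mo_v}$, using
Hilbert symbols and the abelianization of $\SL(\mo_v)$.
It locates them in the Weil representation with the help of compactly induced
supercuspidal representations.
It then uses the congruence subgroup property to pass from multiplier systems to characters,
and the decomposition of the image of the theta map to prove nonvanishing.
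The approach of \cite{Sk,Bo} decomposes the Weil representation of a cyclic quadratic module
into irreducibles and picks out those of dimension one.

Here the local theory reduces to Proposition \ref{key}, an elementary statement about the
support of one function, with one proof for all residue characteristics.
The two global inputs are replaced by a comparison of Fourier coefficients (Lemma \ref{ker}).
The results of \cite[\S3]{No} on multiplier systems that need not belong to a theta function
are neither used nor reproved.
Restricting a support by translations and then applying the Fourier transform is a familiar
way to compute invariants of Weil representations; see \cite{ES}.
The count that finishes our argument was suggested by the uncertainty principle of
Donoho and Stark \cite{DS}.

Section \ref{local} contains the local argument.
Section \ref{system} turns modularity into an eigenvector problem,
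Section \ref{main} proves the three theorems, and Section \ref{quad} gives two examples.
Apart from the density of $\SL(\mo)$ in $K_f$ and basic algebraic number theory,
we quote only the standard properties (W1)--(W3) of the Weil representation stated below.
For these see \cite{We,LV}, or the recent exposition \cite{Ho}.

\section{Local theory, eigenfunctions of $\wt{\mo}$} \label{local}
In this section only, $F$ is a finite extension of $\mq_p$, and we omit $v$ from the notation.
Let $\chi$ be a nontrivial additive character of $F$.
Its conductor is the fractional ideal $\mc=\{x\mid\chi(x\mo)=1\}$.
Define operators on $S(F)$ by
\[
U_bf(x)=\chi(bx^2)f(x),\qquad Wf(x)=\int_Ff(y)\chi(-2xy)\,dy.
\]
\begin{itemize}
\item[(W1)] The Weil representation attached to $\chi$ is a smooth genuine representation of
$\wt{F}$ on $S(F)$, in which $u(b)$ acts by $U_b$ and a lift $N$ of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts by a nonzero multiple of $W$.
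\end{itemize}
In particular $W$ is invertible, and the representation commutes with $f(x)\mapsto f(-x)$.

Call $f\ne0$ an \emph{eigenfunction} if $\wt{\mo}$ preserves $\mac f$.
Over a local ring, $\SL$ is generated by the upper and lower unipotent matrices.
So $f$ is an eigenfunction if and only if it is an eigenvector of $W$ and of all $U_b$ with
$b\in\mo$.

\begin{prop}\label{key}
Let $f\in S(F)$ satisfy $\Supp f\subset\mo$ and $f(1)=1$.
Then $f$ is an eigenfunction if and only if one of the following holds.
\begin{itemize}
\item[(I)] $q$ is odd, $\mc=\mo$, and $f=\ch\mo$.
\item[(II)] $q=3$ or $F=\mq_2$, $\mc=4\map$, and $f=\ch(1+2\map)-\ch(-1+2\map)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\mn=\frac12\mc$.
The groups $\mo$ and $\mn$ are each other's annihilators for the pairing $\chi(2xy)$.
Hence $W$ interchanges the properties ``supported in $\mo$'' and ``periodic modulo $\mn$''.

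Let $f$ be an eigenfunction.
Being a multiple of $Wf$, it is periodic modulo $\mn$.
Thus $1+\mn\subset\Supp f\subset\mo$, so $\mn\subset\mo$ and $f$ is a function on the
finite ring $R=\mo/\mn$.
Since $f(1)\neq0$, the eigenvalue of $U_b$ is $\chi(b)$.
So every $x\in\Supp f$ satisfies $\chi(bx^2)=\chi(b)$ for all $b\in\mo$, that is,
\begin{equation}\label{sq}
(x-1)(x+1)\in\mc=2\mn.
\end{equation}
The two factors differ by $2$.
One of them therefore has valuation at most $\ord 2$, and the other lies in $\mn$.
Hence \emph{the support of $f$ in $R$ is contained in $\{\pm1\}$}.

If $\mn=\mo$, then $f=\ch\mo$, and (\ref{sq}) for $x=0$ shows that $2$ is a unit.
This is case (I).

If $\mn\ne\mo$, then $f(0)=0$, and so $\int_Ff=Wf(0)=0$.
Therefore $1\ne-1$ in $R$ and $f(-1)=-1$.
It follows that
\[
Wf(x)=\mathrm{vol}(\mn)\bigl(\chi(-2x)-\chi(2x)\bigr)\qquad(x\in\mo).
\]
As $f$ and $Wf$ have the same zeros,
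\[
R\setminus\{\pm1\}=\{x\in R\mid\chi(4x)=1\}.
\]
The right side is an additive subgroup of $R$.
So $|R|-2$ divides $|R|$, and $|R|$ is $3$ or $4$.
Since $2\ne0$ in $R$, the ring $R$ is $\mz/3\mz$ or $\mz/4\mz$.
In the first case $q=3$ and $\mn=\map$.
In the second $q=2$, $\mn=\map^2$ and $2\notin\map^2$, so $F=\mq_2$.
Either way $\mn=2\map$, and we are in case (II).

Conversely, $\ch\mo$ is clearly an eigenfunction in case (I).
In case (II), we have $x^2\in1+4\map$ on $\Supp f$, so $U_bf=\chi(b)f$ for $b\in\mo$.
Moreover $W$ preserves the space of odd functions on $R=\mo/2\map$.
As $R$ is $\mz/3\mz$ or $\mz/4\mz$, this space is $\mac f$.
\end{proof}

\begin{cor}\label{loc}
An eigenfunction exists if and only if, for some $t\in F^\times$, either
\begin{itemize}
\item[(I)] $q$ is odd and $\mc=t^2\mo$, or
\item[(II)] $q=3$ or $F=\mq_2$, and $\mc=4t^2\map$.
\end{itemize}
It is then a multiple of $f(x/t)$, with $f$ as in the same case of Proposition \ref{key}.
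It is even in case (I) and odd in case (II).
The group $u(\mo)$ acts on it by $u(b)\mapsto\chi(t^2b)$, which is trivial exactly in case (I).
\end{cor}

\begin{proof}
By the formulas for $U_b$ and $W$, a function $\phi$ is an eigenfunction for $\chi$
if and only if $\phi(tx)$ is one for the character $\chi(t^2x)$, of conductor $t^{-2}\mc$.
Given an eigenfunction $\phi$, take $t\ne0$ of least valuation in its compact open support,
and apply Proposition \ref{key} to $\phi(tx)/\phi(t)$.
The converse follows in the same way.
The field and $\mc$ determine the case, and they determine $t$ up to a unit,
which affects only the sign of $f(x/t)$.
The last assertions are read off from $f$.
\end{proof}

The next lemma is needed only to express the answer in terms of $\lambda$.

\begin{lem}\label{char}
A genuine character of $\wt{\mo}$ is determined by its restriction to $u(\mo)$.
If $q\ge4$, this restriction is trivial.
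\end{lem}

\begin{proof}
The group is generated by $u(\mo)$, $Nu(\mo)N^{-1}$ and the kernel of the covering.
If $q\ge4$, choose $a\in\mo^\times$ with $a^2-1\in\mo^\times$.
Then $u((a^2-1)b)$ is the commutator of a lift of $\mathrm{diag}(a,a^{-1})$ with $u(b)$.
\end{proof}

\section{Multiplier systems of theta functions} \label{system}
We return to the totally real field $F$ and recall the remaining standard facts.
\begin{itemize}
\item[(W2)] The vectors of weight $w$ in $S(F_\infty)$ are zero unless $\beta\in F_+^\times$.
In that case they are the multiples of the Hermite function
$f_\infty(x)=\prod_ix_i^{w_i-1/2}e(\sqrt{-1}\,\iota_i(\beta)x_i^2)$.
For $g\in\wt{F_\infty}$ and $z=g\mi$,
\[
\omega_\beta(g)f_\infty(x)=J_w(g,\mi)^{-1}\prod_{i=1}^nx_i^{w_i-1/2}e(z_i\,\iota_i(\beta)x_i^2).
\]
\item[(W3)] The representation $\omega_\beta$ is the restricted tensor product of the local
Weil representations, and its finite part is smooth.
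Each $\Theta_\phi$ is left invariant under $\SL(F)$ (Poisson summation; \cite[no.~41]{We}).
\end{itemize}

\begin{lem}\label{trans}
The theta functions of weight $w$ are the nonzero series $\theta_{\beta,f}$ with
$\beta\in F_+^\times$ and $f\in S(\ma_f)$.
More precisely, (\ref{desc}) holds for $\phi=f\otimes f_\infty$ and $h=\theta_{\beta,f}$.
For $\gamma\in\SL(F)$ we have
\begin{equation}\label{law}
\theta_{\beta,\,\omega_\beta(\gamma_f)f}(\gamma z)=J_w(\gamma_\infty,z)\,\theta_{\beta,f}(z).
\end{equation}
\end{lem}

\begin{proof}
For $\phi=f\otimes f_\infty$, the formula in (W2) gives (\ref{desc}) with $h=\theta_{\beta,f}$.
Conversely, (\ref{desc}) remains true when $\phi$ is replaced by its weight $w$ component
$\int J_w(k,\mi)\,\omega_\beta(k)\phi\,dk$, an average over $\widetilde{\mathrm{SO}(2)^n}$.
If $h\neq0$, then (W2) shows that $\beta\in F_+^\times$ and that this component is of the
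form $f\otimes f_\infty$.
Finally, (W3) gives
$\Theta_{f\otimes f_\infty}(g)=\Theta_{\omega_\beta(\gamma_f)f\otimes f_\infty}(\gamma_\infty g)$
for $g\in\wt{F_\infty}$, which by (\ref{desc}) is (\ref{law}).
\end{proof}

For $f\in S(\ma_f)$, put $f^w(x)=\frac12\bigl(f(x)+(-1)^{|S_\infty|}f(-x)\bigr)$.
The projection $f\mapsto f^w$ commutes with $\wt{\ma_f}$.

\begin{lem}\label{ker}
We have $\theta_{\beta,f}=\theta_{\beta,f^w}$, and this series vanishes only if $f^w=0$.
\end{lem}

\begin{proof}
The equality follows by substituting $-\xi$ for $\xi$.
The exponent $\beta\xi^2$ determines $\xi$ up to sign.
So for $\xi\ne0$ the Fourier coefficient at $\beta\xi^2$ is
$2f^w(\xi)\prod_{i\in S_\infty}\iota_i(\xi)$.
If the series vanishes, the locally constant function $f^w$ thus vanishes on $F^\times$,
which is dense in $\ma_f$.
\end{proof}

\begin{prop}\label{eig}
A nonzero series $\theta_{\beta,f}$ is a modular form of weight $w$ for $\SL(\mo)$ with a
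multiplier system if and only if $f^w$ is an eigenvector of $\tilde K_f$.
If $\tilde K_f$ acts on $f^w$ by $\lambda^{-1}$, the multiplier system is
$\mv(\gamma)=\lambda(\gamma_f)$.
\end{prop}

\begin{proof}
We may assume $f=f^w$.
By (\ref{law}) and Lemma \ref{ker}, the relation (\ref{mod}) for $h=\theta_{\beta,f}$ is
equivalent to
\[
\omega_\beta(\gamma_f)f=\mv(\gamma)^{-1}f\qquad(\gamma\in\SL(\mo)).
\]
The elements of $K_f$ whose lifts preserve $\mac f$ form an open, hence closed, subgroup.
Since $\SL(\mo)$ is dense in $K_f$, this subgroup contains $\SL(\mo)$ if and only if it is
all of $K_f$.
Holomorphy, including that at $\infty$ for $F=\mq$, is clear from the series.
\end{proof}

\section{Existence and classification of theta functions} \label{main}

\begin{prop}\label{glob}
Let $\beta\in F_+^\times$.
The group $\tilde K_f$ has an eigenvector in $S(\ma_f)$ under $\omega_\beta$ if and only if
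$2$ splits completely in $F$ and (\ref{class}) holds for some $S_3\subset T_3$ and $\maa$.
The eigenvectors are then the nonzero multiples of $f_\beta$.
Moreover $f_\beta^w=f_\beta$ if (A) holds, and $f_\beta^w=0$ otherwise.
\end{prop}

\begin{proof}
The character $\psi_v(\beta x)$ has conductor $(\beta\md)^{-1}\mo_v$.
By Corollary \ref{loc}, local eigenfunctions exist at all finite places if and only if
\begin{itemize}
\item every $v\mid2$ has $F_v=\mq_2$ and $\ord_v(\beta\md)$ odd, and
\item the other places with $\ord_v(\beta\md)$ odd form a subset $S_3$ of $T_3$.
\end{itemize}
This is the stated condition.
When it holds, (\ref{class}) shows that the conductor is $4t_v^2\map_v$ for
$v\in S_2\cup S_3$ and $t_v^2\mo_v$ elsewhere.
The local eigenfunctions are therefore the multiples of $f_v(x/t_v)$,
and the product $f_\beta$ is an eigenvector.
Exactly $|S_2|+|S_3|$ of its factors are odd and the others are even,
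which proves the last assertion.

Now let $f$ be any eigenvector.
Fixing all variables but $x_v$ turns $f$ into zero or a local eigenfunction,
and the latter occurs because $f\neq0$.
So the condition holds, and in each variable separately $f$ is a multiple of $f_v(x_v/t_v)$.
Outside a finite set of places, both $f$ and $f_\beta$ have the factor $\ch\mo_v$.
Treating the remaining variables one at a time, we get $f\in\mac f_\beta$.
\end{proof}

\begin{thm}\label{main1}
Given $\beta\in F_+^\times$ and $\lambda$, put $S_3=\{v\in T_3\mid\lambda_v\ne\epsilon_v\}$.
Some $\phi\in(\omega_\beta,S(\ma))^{\lambda,w}$ has $\Theta_\phi\ne0$ if and only if
$2$ splits completely in $F$, some $\maa$ satisfies $(\beta,S_3,\maa)\in\mathbf G$,
and (B) holds.
The space is then spanned by $f_\beta\otimes f_\infty$.
\end{thm}

\begin{proof}
Suppose that such a $\phi$ exists.
By (W2) and Proposition \ref{glob}, the prime $2$ splits completely,
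(\ref{class}) holds for some triple $(\beta,S_3',\maa)$,
and the space is spanned by $f_\beta\otimes f_\infty$.
The last assertion of Corollary \ref{loc} and Lemma \ref{char} give $S_3'=S_3$ and (B).
If (A) failed, $\phi$ would be an odd function on $\ma$.
So would every $\omega_\beta(g)\phi$, and $\Theta_\phi$ would vanish.

Conversely, suppose that the conditions hold.
By Proposition \ref{glob}, $\tilde K_f$ acts on $f_\beta$ by a genuine character $\mu^{-1}$.
The characters $\lambda_v$ and $\mu_v$ agree on $u(\mo_v)$ for $v\in S_2\cup S_3$,
by (B) and Corollary \ref{loc}.
At any other $v$, the character $\mu_v$ is trivial on $u(\mo_v)$ by the same corollary.
So is $\lambda_v$, by the definition of $S_3$ if $q_v=3$ and by Lemma \ref{char} if $q_v\ge5$.
Hence $\lambda=\mu$ by Lemma \ref{char}, and $\phi=f_\beta\otimes f_\infty$ lies in the space.
By (A) we have $f_\beta^w\ne0$, so $\Theta_\phi\ne0$ by Lemmas \ref{trans} and \ref{ker}.
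\end{proof}

\begin{thm}\label{main2}
For even $|S_2|+|S_\infty|$, the set $\mathbf G$ is nonempty exactly when $[\md]\in\bar H$.
For odd $|S_2|+|S_\infty|$, it is nonempty exactly when $T_3\neq\emptyset$ and
$[\md\map_{v_0}]\in\bar H$ for one, or equivalently every, $v_0\in T_3$.
\end{thm}

\begin{proof}
We unwind the definition of $\mathbf G$, as in \cite{No}.
The group $\mathrm{Cl}^+/\mathrm{Cl}^{+2}$ is killed by $2$.
So for a given $S_3$, equation (\ref{class}) has a solution with $\beta\in F_+^\times$
if and only if $[\md]=\prod_{v\in S_3}[\map_v]$.
For subsets $S_3$ of even size, these products run through $\bar H$.
Subsets of odd size exist only if $T_3\ne\emptyset$,
and their products then run through $[\map_{v_0}]\bar H$.
Condition (A) prescribes the parity of $|S_3|$.
\end{proof}

\begin{thm}\label{main3}
If $2$ splits completely in $F$, the theta functions of weight $w$ that are modular forms
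for $\SL(\mo)$ with a multiplier system are exactly the functions
$c\,\theta_{\beta,f_\beta}$ with $c\in\mac^\times$ and $(\beta,S_3,\maa)\in\mathbf G$.
It suffices to take $\maa$ prime to $S_2\cup S_3$, with $t_v=1$ at those places.
If $2$ does not split completely, there is no such theta function.
\end{thm}

\begin{proof}
By Lemmas \ref{trans} and \ref{ker}, the theta functions of weight $w$ are the series
$\theta_{\beta,f}$ with $\beta\in F_+^\times$ and $f=f^w\ne0$.
By Proposition \ref{eig}, such a series is modular if and only if $f$ is an eigenvector of
$\tilde K_f$.
By Proposition \ref{glob}, an eigenvector with $f=f^w$ exists if and only if $2$ splits
completely and $\beta$ belongs to a triple in $\mathbf G$,
and these eigenvectors are the nonzero multiples of $f_\beta$.

For $\alpha\in F^\times$, the triple $(\alpha^2\beta,S_3,\alpha\maa)$ also lies in $\mathbf G$,
and $f_{\alpha^2\beta}(x)=\pm f_\beta(\alpha x)$.
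Its series is therefore a nonzero multiple of $\theta_{\beta,f_\beta}$.
Choosing $\alpha$ with $\alpha\maa$ prime to $S_2\cup S_3$ gives the normalization.
\end{proof}

\section{The cases $F=\mq$ and $F=\mq(\sqrt{17})$} \label{quad}
For $F=\mq$ we may take $\maa=\mz$.
If $w=1/2$, then (A) forces $S_3=\{3\}$, so $\beta=1/24$ and $f_\beta=\chi_3\chi_4$ on $\mz$.
If $w=3/2$, then $S_3=\emptyset$, $\beta=1/8$ and $f_\beta=\chi_4$ on $\mz$.
The two series are $2\eta$ and $2\eta^3$.

In $F=\mq(\sqrt{17})$ the prime $2$ splits and $3$ is inert, so $|S_2|=2$ and $T_3=\emptyset$.
The different has the totally positive generator $\delta=17+4\sqrt{17}$.
The triple $(1/(8\delta),\emptyset,\mo)$ gives modular theta functions of weights
$(1/2,1/2)$ and $(3/2,3/2)$.
By (A), there are none of weight $(1/2,3/2)$ or $(3/2,1/2)$.

\end{document}
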